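\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\rb}{\rho_{\mathrm b}}

\title{Asymptotic minimum spectral gaps of\\ bipartite and triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how close the spectral radius of a connected nonregular bipartite
graph of order $n$ can be to its maximum degree $\Delta$. For each fixed
$\Delta\ge3$, the least difference is $(\Delta-2)\pi^2/n^2+O_\Delta(n^{-3})$.
Xue, Liu, Guo and Shu found the leading term for $\Delta=3$ and left the other
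degrees open. We also show that, up to $O_d(n^{-3})$, the least algebraic
connectivity is $4(d-2)\pi^2/n^2$ for connected $d$-regular bipartite graphs and
$2(d-1)^2\pi^2/(dn^2)$ for connected triangle-free graphs of minimum degree
$d\ge3$. Consequently, the constant $3/2$ in the Aldous--Fill bound on the
relaxation time of regular graphs becomes $3/4$ for bipartite graphs and $9/8$
for triangle-free graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph of order $n$, with maximum degree $\Delta$ and
adjacency spectral radius $\rho(G)$. The difference $\Delta-\rho(G)$ is zero
when $G$ is regular and positive otherwise. In the second case,
Cioab\u{a}~\cite{Cioaba} bounded it below by $1/(n\operatorname{diam}G)$.
Liu~\cite{Liu} conjectured that its least positive value, for fixed
$\Delta\ge3$, is asymptotic to $c_\Delta\pi^2/(4n^2)$, where $c_\Delta$ equals
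$\Delta-1$ or $2(\Delta-2)$ according as $\Delta$ is odd or even. This was
proved by Zhu~\cite{Zhu}, and by Cha and Shan~\cite{CS} with the error term
$O_\Delta(n^{-5/2})$.

The same constant governs the algebraic connectivity $\nu(G)$. Zhu~\cite{Zhu}
and Abdi and Ghorbani~\cite{AGI,AGII} showed that its minimum is asymptotic to
$c_d\pi^2/n^2$ over connected $d$-regular graphs, and to $(d-1)\pi^2/n^2$ over
connected graphs of minimum degree at least $d$. They also proved the
conjecture of Aldous and Fill~\cite[Open Problem~6.14]{AF} that the relaxation
time $\tau(G)=d/\nu(G)$ of a connected $d$-regular graph is at most
$(3/2+o(1))n^2/\pi^2$. The known extremal examples for these results are chains
of nearly complete graphs, and so are far from bipartite.

Let $\mathcal B(n,\Delta)$ denote the class of connected nonregular bipartite
graphs of order $n$ and maximum degree $\Delta$, and put
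\[
\rb(n,\Delta)=\max\{\rho(G):G\in\mathcal B(n,\Delta)\}.
\]
An example of Nikiforov~\cite{Nikiforov} gives
$\Delta-\rb(n,\Delta)<2\Delta\pi^2/n^2$ when $2\Delta$ divides $n$.
Xue, Liu, Guo and Shu~\cite{XLGS} proved that $n^2(3-\rb(n,3))\to\pi^2$, using
the extremal graph found in~\cite{XueLiu}. For general $\Delta$ they obtained
$\Delta-\rb(n,\Delta)>2\Delta/(n(4n+\Delta-4))$. They related the search for a
better estimate to the algebraic connectivity of regular bipartite graphs,
whose minimum in degree three is asymptotic to $4\pi^2/n^2$ by a theorem of Liu
and Xue~\cite{LiuXue}. These papers leave the following question.

\begin{problem}
For fixed $\Delta\ge4$, find the asymptotic values of $\Delta-\rb(n,\Delta)$
and of the least algebraic connectivity of a connected $\Delta$-regular
bipartite graph of order $n$.
\end{problem}

We answer both parts. In every degree, the constants are at least twice those
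given by the results for general graphs.

\begin{theorem}\label{thm:nonregular}
If $\Delta\ge3$ is fixed and $n\to\infty$, then
\[
\rb(n,\Delta)=\Delta-\frac{(\Delta-2)\pi^2}{n^2}+O_\Delta(n^{-3}).
\]
\end{theorem}

\begin{theorem}\label{thm:regular}
For fixed $d\ge3$ and even $n\to\infty$, the least algebraic connectivity of a
connected $d$-regular bipartite graph of order $n$ is
\[
\frac{4(d-2)\pi^2}{n^2}+O_d(n^{-3}).
\]
\end{theorem}

A regular bipartite graph of degree at least two has no bridge. Bridges become
possible if we prescribe only the minimum degree or forbid only triangles, and
the constant then changes.

\begin{theorem}\label{thm:trianglefree}
For fixed $d\ge3$ and $n\to\infty$, the least algebraic connectivity of a
connected triangle-free graph of order $n$ and minimum degree at least $d$ is
\[
\frac{2(d-1)^2}{d}\cdot\frac{\pi^2}{n^2}+O_d(n^{-3}).
\]
The same formula holds for connected bipartite graphs of minimum degree at
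least $d$. If $d$ is odd and $n$ is even, it also holds for connected
$d$-regular triangle-free graphs.
\end{theorem}

\begin{corollary}\label{cor:relaxation}
Let $n\to\infty$ through even integers. Over connected regular graphs of order
$n$ and arbitrary degree, the largest relaxation time is
$3n^2/(4\pi^2)+O(n)$ in the bipartite class and $9n^2/(8\pi^2)+O(n)$ in the
triangle-free class.
\end{corollary}

The lower bounds are proved in explicit forms valid for all $n$
(Propositions~\ref{prop:bipartite} and~\ref{prop:trianglefree}). We do not
identify the exact extremal graphs, nor the constant for triangle-free regular
graphs of even degree.

Section~\ref{sec:bounds} contains the combinatorial estimates. As
in~\cite{Zhu,AGI}, we order the vertices by the values of a function and study
short runs of cuts that begin at a small cut. For bipartite graphs we order the
two parts separately, which leads to a nonsymmetric cut matrix. For
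triangle-free graphs we prove a counterpart of the resistance
bound~\cite[Theorem~5.3]{AGI}. Section~\ref{sec:proof} deduces the theorems.
Contracting the two ends of an eigenvector ordering to terminals, bounding the
resistance between them and applying Wirtinger's inequality is the method
of~\cite{CS}. We apply that inequality to the flux of the eigenvector, which
gives the error term $O(n^{-3})$.

\section{Preliminaries}\label{sec:prelim}

Throughout, graphs are finite and simple, and $d\ge3$ is an integer. A
\emph{network} is a connected multigraph without loops, each edge having
resistance one. Degrees and edge counts in a network include multiplicities.
We write $L$ for the Laplacian and
\[
\E(f)=f^{\mathsf T}Lf=\sum_{uv\in E}(f(u)-f(v))^2
\]
for the energy of a vertex function $f$. The algebraic connectivity $\nu(G)$ is
the minimum of $\E(f)/\|f\|_2^2$ over nonzero $f$ with sum zero. For a graph
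with adjacency matrix $A$ and maximum degree $\Delta$,
\begin{equation}\label{eq:deficit}
f^{\mathsf T}(\Delta I-A)f=\E(f)+\sum_v(\Delta-\deg v)f(v)^2 .
\end{equation}

Let $H$ be a network with distinct terminals $a,b$. Its \emph{unit potential}
is the function $h$ with $h(a)=0$ and $Lh=\mathbf 1_b-\mathbf 1_a$, and the
effective resistance is $R_H(a,b)=h(b)$. The maximum principle gives
$h(a)\le h\le h(b)$, and the Dirichlet principle gives
\begin{equation}\label{eq:dirichlet}
(f(b)-f(a))^2\le R_H(a,b)\,\E(f)
\end{equation}
for every $f$; see~\cite{DS}.

Suppose that the vertices $v_i$ of a network are indexed by consecutive
integers so that $f(v_i)$ is nondecreasing. \emph{Gap $p$} is the position
between $v_p$ and $v_{p+1}$, and we put $g_p=f(v_{p+1})-f(v_p)$. An edge
$v_iv_j$ with $i<j$ has \emph{length} $j-i$ and \emph{crosses} the gaps
$i,\dots,j-1$. Let $C_{pq}$ be the number of edges crossing both $p$ and $q$,
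and let $k_p=C_{pp}\ge1$. Writing the increment along each edge as a sum of
numbers $g_q$, we get
\begin{equation}\label{eq:cut}
\E(f)=\sum_{p,q}C_{pq}g_pg_q,\qquad
\Phi_p:=\sum_{i>p}(Lf)(v_i)=\sum_qC_{pq}g_q .
\end{equation}
We call $\Phi_p$ the \emph{flux} across gap $p$. If $v_{p+1},\dots,v_{p+j}$ have
degree at least $d$ and induce a simple triangle-free graph, then they span at
most $\lfloor j^2/4\rfloor$ edges by Mantel's theorem. Hence
\begin{equation}\label{eq:mantel}
k_p+k_{p+j}\ge dj-2\lfloor j^2/4\rfloor .
\end{equation}

We next describe the comparison graphs. For $k\ge d$, let $Z_k$ be the
$d$-regular bipartite graph with vertices $u_i,w_i$ ($i\in\mathbb Z_k$) and
edges $u_iw_{i+j}$ ($0\le j<d$). It has a Hamilton cycle, so $Z_k-u_0w_0$ is
connected. To \emph{link} two pairs $(u,w)$ and $(u',w')$ is to add the edges
$uw'$ and $wu'$.

Let $P$ be the complete bipartite graph with parts $\{u_1,\dots,u_d\}$ and
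$\{w_1,\dots,w_d\}$, with the edges $u_1w_d$ and $u_dw_1$ deleted. Its left pair
is $(u_1,w_1)$ and its right pair is $(u_d,w_d)$. A \emph{$P$-chain} consists of
$m$ copies of $P$, with the right pair of each linked to the left pair of the
next. It gives two families.
\begin{itemize}
\item[(a)] Link each end of the chain to the pair $(u_0,w_0)$ of a new graph of
the form $Z_k-u_0w_0$. The result is $d$-regular and bipartite.
\item[(b)] Do this only at the right end. If odd order is required, attach a
pendant vertex to one vertex of the leftmost pair. The result lies in
$\mathcal B(n,d)$.
\end{itemize}

Let $Q$ be $K_{d,d}$ with one edge deleted. It has four layers, of sizes
$1,d-1,d-1,1$, with consecutive layers completely joined. A \emph{$Q$-chain}
consists of $m$ copies of $Q$, with an edge from the last layer of each to the
first layer of the next. This is the graph used in~\cite{Nikiforov}. It gives
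two more families.
\begin{itemize}
\item[(c)] Join each end of the chain by one edge to a new graph of the form
$K_{d,k}$, $k\ge d$. The result is bipartite and has minimum degree $d$.
\item[(d)] Let $d$ be odd. In $Z_k$, $k\ge d^2$, delete the induced matching
$\{u_{id}w_{id}:0\le i<(d-1)/2\}$ and add a vertex adjacent to its $d-1$ ends.
Join each end of the chain to the added vertex of a new graph of this form. The
result is $d$-regular and triangle-free.
\end{itemize}

All these graphs are connected. We call the pieces attached to the chain
\emph{caps}. Using caps of order $O_d(1)$, we obtain every large order in (b)
and (c), and every large even order in (a) and (d). Thus $n=2dm+O_d(1)$.

Finally, we recall the discrete Wirtinger inequality.

\begin{lemma}[Fan, Taussky and Todd~\cite{FTT}]\label{lem:wirtinger}
If $y_0,\dots,y_M$ are real numbers with $y_0=y_M=0$, then
\[
\sum_{i=1}^M(y_i-y_{i-1})^2\ge4\sin^2\frac{\pi}{2M}\sum_{i=1}^{M-1}y_i^2 .
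\]
\end{lemma}

\section{Flux and resistance bounds}\label{sec:bounds}

We begin with bipartite graphs, using cuts that contain equally many vertices
from the two parts.

\begin{lemma}\label{lem:bipartite}
Let $f$ be a real function on a connected $d$-regular bipartite graph. Label the
parts $u_1,\dots,u_s$ and $w_1,\dots,w_s$ so that $f(u_i)$ and $f(w_i)$ are
nondecreasing in $i$, and put
\[
x_i=f(u_i)+f(w_i),\qquad
\Phi_p=\sum_{i>p}\bigl((Lf)(u_i)+(Lf)(w_i)\bigr).
\]
For each $1\le p<s$ we have $\Phi_p\ge0$, and there is an integer $\ell$ with
$1\le\ell\le\min\{d,s-p\}$ such that
\begin{equation}\label{eq:block}
(d-2)(x_{p+\ell}-x_p)\le\ell\max_{p\le q<p+\ell}\Phi_q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_q=f(u_{q+1})-f(u_q)$, $\beta_q=f(w_{q+1})-f(w_q)$ and
$g_q=\alpha_q+\beta_q=x_{q+1}-x_q$. For $1\le p,q<s$, let $M_{pq}$ be the number
of edges $u_iw_j$ with
\[
i\le p,\ j>q\quad\text{if }p\le q,\qquad\qquad
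i>p,\ j\le q\quad\text{if }p\ge q .
\]
For $p=q$ the two counts agree, since each is $dp$ minus the number of edges
$u_iw_j$ with $i,j\le p$. Connectivity gives $M_{pp}\ge1$.

With both sums taken over edges $u_iw_j$, we have
\[
\Phi_p=\sum_{i\le p<j}\bigl(f(w_j)-f(u_i)\bigr)
      +\sum_{j\le p<i}\bigl(f(u_i)-f(w_j)\bigr).
\]
The two sums have equally many terms. We may therefore replace each $f(u_i)$ by
$f(u_i)-f(u_p)$ and each $f(w_j)$ by $f(w_j)-f(w_p)$. Expanding these
differences gives
\begin{equation}\label{eq:twosided}
\Phi_p=\sum_q\bigl(M_{pq}\beta_q+M_{qp}\alpha_q\bigr)
\ge\sum_q\min\{M_{pq},M_{qp}\}\,g_q\ge0 .
\end{equation}

Fix $p$ and let $k=M_{pp}$. If $k\ge d-2$, then $\Phi_p\ge(d-2)g_p$ and we take
$\ell=1$. Assume now that $k\le d-3$. The $j=s-p$ vertices $u_{p+1},\dots,u_s$
satisfy $dj\le k+j^2$. Since $j(d-j)\ge d-1$ for $1\le j\le d-1$, we have
$s-p\ge d$.

Let $1\le i\le j\le d-1$. Of the $di$ edges at $u_{p+1},\dots,u_{p+i}$, at most
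$k$ end in $\{w_1,\dots,w_p\}$ and at most $ij$ end in
$\{w_{p+1},\dots,w_{p+j}\}$. The same count applies with the parts exchanged, so
\begin{equation}\label{eq:count}
\min\{M_{p+i,p+j},\,M_{p+j,p+i}\}\ge i(d-j)-k .
\end{equation}

Suppose that $k=1$. By \eqref{eq:twosided} and \eqref{eq:count}, we have
$\Phi_p\ge g_p$ and
\[
\Phi_{p+1}+\Phi_{p+d-1}\ge\sum_{j=1}^{d-1}\bigl((d-j-1)+(j-1)\bigr)g_{p+j}
=(d-2)\sum_{j=1}^{d-1}g_{p+j}.
\]
As $1+2/(d-2)=d/(d-2)$, inequality \eqref{eq:block} holds with $\ell=d$.

Suppose that $2\le k\le d-3$, so that $d\ge5$. Now $\Phi_p\ge kg_p$,
$\Phi_{p+1}\ge(d-1-k)g_{p+1}$ and
\[
\Phi_{p+2}+\Phi_{p+d-2}\ge\sum_{j=2}^{d-2}\bigl((2(d-j)-k)+(2j-k)\bigr)g_{p+j}
=2(d-k)\sum_{j=2}^{d-2}g_{p+j}.
\]
Thus \eqref{eq:block} holds with $\ell=d-1$ provided that
\[
\frac1k+\frac1{d-1-k}+\frac1{d-k}\le1+\frac1{d-2}.
\]
The left side is convex in $k$. At $k=2$ the inequality reduces to
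$1/(d-3)\le1/2$, and at $k=d-3$ it reduces to $1/((d-3)(d-2))\le1/6$. Both hold
for $d\ge5$.
\end{proof}

We turn to triangle-free networks. Put
\[
D=d-1,\qquad \gamma=\frac{2D^2}{d},\qquad
\omega=\frac{2d}{\gamma}-1=\frac2D+\frac1{D^2}.
\]
For the rest of this section, $H$ is a network with terminals $a,b$ and $N$
other vertices. These $N$ vertices have degree at least $d$ and induce a simple
triangle-free graph. List the vertices as $a=v_0,v_1,\dots,v_{N+1}=b$ in
nondecreasing order of the unit potential $h$. By \eqref{eq:cut},
\begin{equation}\label{eq:unit}
\sum_qC_{pq}g_q=1\qquad(0\le p\le N).
\end{equation}
In particular, $g_p\le1/k_p\le1$. We first treat runs of gaps with $k_p\ge2$.

\begin{lemma}\label{lem:bulk}
Let $I\subseteq\{2,\dots,N-2\}$ be a nonempty interval with $k_q\ge2$ for all
$q\in I$. Then
\[
\sum_{q\in I}g_q\le1+\frac{|I|-1}{\gamma}.
\]
\end{lemma}

\begin{proof}
Let $w\in\{1,2\}$ and $q\in I$. An edge of length $j$ that crosses $q$ crosses
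at least $\min\{j,w+1\}$ of the gaps $q-w,\dots,q+w$. The vertices
$v_{q-1},\dots,v_{q+2}$ are not terminals, so at most one edge crossing $q$ has
length one, and at most two have length two. Therefore
\[
\sum_{|p-q|\le w}C_{pq}\ge\Lambda_w(k_q),\qquad\text{where }
\Lambda_1(k)=2k-1,\quad\Lambda_2(k)=3k-4 .
\]
Given $\varepsilon>0$, put $\zeta(k)=\max\{0,1-\varepsilon\Lambda_w(k)\}/k$. Then
$1\le\varepsilon\sum_{|p-q|\le w}C_{pq}+\zeta(k_q)k_q$. Multiplying by $g_q$,
summing over $I$ and using \eqref{eq:unit}, we obtain
\begin{equation}\label{eq:cover}
\sum_{q\in I}g_q\le\varepsilon(|I|+2w)+\sum_{q\in I}\zeta(k_q).
\end{equation}
For $d=3$, take $w=1$ and $\varepsilon=1/3$. Every $\zeta(k_q)$ vanishes, and
the lemma follows because $\gamma=8/3<3$.

For $d=4$ take $(w,\varepsilon)=(1,1/7)$, and for $d\ge5$ take
$(w,\varepsilon)=(2,1/(4d-8))$. Call $q\in I$ \emph{thin} if $\zeta(k_q)>0$. In
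both cases this means $k_q<4D/3$. For two thin gaps, the left side of
\eqref{eq:mantel} is less than $8D/3\le3d-4$, while its right side is at least
$3d-4$ for $3\le j\le2d-3$. So any two thin gaps are at distance at most $2$ or
at least $2D$. They therefore form \emph{clusters} of diameter at most $2$, and
different clusters are at distance at least $2D$. The \emph{cost} of a cluster
is the sum of $\zeta(k_q)$ over its gaps. Put $\eta=1/\gamma-\varepsilon$.

Let $d=4$. Then $\zeta(2)=18/63$, $\zeta(3)=6/63$ and $\eta=5/63$. By
\eqref{eq:mantel}, two thin gaps at distance $2$ or $6$ must both have $k_q=3$.
A cluster containing at most one gap with $k_q=2$ costs at most $30/63=6\eta$,
and the next cluster starts at least six gaps after its start. Any other
cluster consists of two adjacent gaps with $k_q=2$. It costs $36/63<8\eta$, and
the next cluster starts at least eight gaps after its start. The last cluster
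costs at most $\eta+31/63$. Hence the total cost is at most $\eta|I|+31/63$,
and \eqref{eq:cover} gives
\[
\sum_{q\in I}g_q\le\frac{|I|}\gamma+\frac27+\frac{31}{63}
=\frac{|I|}\gamma+1-\frac1\gamma .
\]

Let $d\ge5$. Then $\zeta(k)=\varepsilon\max\{0,4D/k-3\}$ and
$\eta=\varepsilon(1-2/D^2)\ge7\varepsilon/8$. Consider a cluster of diameter
$j$.
\begin{itemize}
\item If $j=0$, its cost is at most $\zeta(2)=(2D-3)\varepsilon$.
\item If $j=1$, the two values of $k_q$ are at least $2$ and have sum at least
$d$, by \eqref{eq:mantel}. The cost is at most
$\bigl(4D(\frac12+\frac1{d-2})-6\bigr)\varepsilon\le(2D-\frac23)\varepsilon$.
\item If $j=2$, the two outer values are less than $4D/3$ and have sum at least
$2D$. Their reciprocals sum to at most $9/(4D)$, so together they cost at most
$3\varepsilon$. The cluster costs at most $2D\varepsilon$.
\end{itemize}
In each case the cost is at most $(2D-1+7j/8)\varepsilon\le(2D+j)\eta$, and the
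next cluster starts at least $2D+j$ gaps after the start of this one. In each
case the cost is also at most $(j+1)\eta+(2D-2)\varepsilon$, which we use for
the last cluster. Hence the total cost is at most $\eta|I|+(2D-2)\varepsilon$,
and \eqref{eq:cover} gives
\[
\sum_{q\in I}g_q\le\frac{|I|}\gamma+(2D+2)\varepsilon
=\frac{|I|}\gamma+\frac{d}{2(d-2)}.
\]
This suffices, since $\frac{d}{2(d-2)}+\frac1\gamma\le\frac56+\frac5{32}<1$.
\end{proof}

Between two consecutive bridges, the rate $1/\gamma$ holds with no additive
loss. Equality occurs in a $Q$-chain.

\begin{lemma}\label{lem:segment}
Let $p<p'$, and suppose that $k_p=k_{p'}=1$ and $k_q\ge2$ for $p<q<p'$. Then
\[
\sum_{p\le q<p'}g_q\le\frac{p'-p}{\gamma}.
\]
\end{lemma}

\begin{proof}
Put $m=p'-p$ and $F=\{v_{p+1},\dots,v_{p'}\}$. Inequality \eqref{eq:mantel}
forces $m\ge2d$. Since $H$ is connected, the edges crossing $p$ and $p'$ are
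distinct, and each has one end in $F$. Call these ends $z$ and $z'$,
respectively.

The edge crossing $p$ carries unit current. By the maximum principle on its two
sides, its ends have potentials $h(v_p)$ and $h(v_{p+1})$. Thus $g_p=1$ and
$h(z)=h(v_{p+1})$. Similarly, $h(z')=h(v_{p'})$. Subtract a constant from $h$ so
that $h(z)=0$, and write $h_i=h(v_{p+i})$ and $W=h_m$. We must show that
\begin{equation}\label{eq:goal}
W\le\omega+\frac{m-2d}{\gamma}.
\end{equation}
We may assume that $W>0$, so $z\ne z'$. Permuting vertices of equal potential
changes $k_q$ only where $g_q=0$, whereas $k_q=1$ implies $g_q=1$ in any such
order. We may therefore also assume that $z=v_{p+1}$ and $z'=v_{p'}$.

Choose a set $X$ of $D$ neighbours of $z$ in $F$. For $x\in X$, let $Y_x$
consist of $D$ neighbours of $x$ other than $z$ with the smallest potentials.
These vertices all come after $z$ in the order, and $X\cap Y_x=\emptyset$
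because $F$ contains no triangle. Harmonicity at $z$ and at $x$ gives
\begin{equation}\label{eq:XY}
\sum_{x\in X}h(x)\le1,\qquad
\sum_{y\in Y_x}h(y)\le\frac{D\deg x}{\deg x-1}\,h(x)\le d\,h(x).
\end{equation}
Choose $x_0\in X$ with $h(x_0)\le1/D$. Since $X\cup Y_{x_0}$ has $2D$ vertices,
\begin{equation}\label{eq:mean}
\sum_{i=2}^{2d-1}h_i\le1+\frac dD=D\omega .
\end{equation}

We next show that $h_{2d}\le\omega$. Let $T=\{v_{p+1},\dots,v_{p+2d-1}\}$. Let
$S$ consist of the vertices after $T$, together with the vertices of $T$ that
have a neighbour after $T$. The flux across gap $p+2d-1$ is one, so
\begin{equation}\label{eq:exit}
\sum_{v\in S}\max\{0,h_{2d}-h(v)\}\le1 .
\end{equation}
If $x\in X\setminus S$, then all neighbours of $x$ lie in $T$. Each $y\in Y_x$
has no neighbour in common with $x$, so it has at most $D$ neighbours in $T$.
As $y\ne z$, it has a neighbour after $T$. Thus $Y_x\subseteq S$.

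For each $x\in X$, put mass $1/D$ on $x$ if $x\in S$, and otherwise put mass
$1/D^2$ on each vertex of $Y_x$. This defines a probability measure on $S$.
Every atom is at most $1/D$, since $X$ is disjoint from all the sets $Y_x$. By
\eqref{eq:XY}, the mean of $h$ under this measure is at most $d/D^2$. Hence
\eqref{eq:exit} gives $h_{2d}\le d/D^2+1/D=\omega$.

Together with \eqref{eq:mean} and the same argument from $z'$, this proves
\begin{equation}\label{eq:ends}
h_{2d}\le\omega,\quad W-h_{m-2d+1}\le\omega,\quad
\sum_{i=1}^{2d}h_i\le d\omega,\quad
\sum_{i=m-2d+1}^{m}(W-h_i)\le d\omega .
\end{equation}
Adding the last two inequalities gives
\[
2dW\le2d\omega+\sum_{i=1}^{m-2d}(h_{i+2d}-h_i)\le2d\omega+(m-2d)W .
\]
Since $1+\omega=2d/\gamma$, inequality \eqref{eq:goal} holds whenever
$W\le1+\omega$.

Suppose that $m\le4d-1$. Then \eqref{eq:ends} gives $W\le2\omega$, which is
enough for $d\ge4$ because $\omega<1$. Let $d=3$, so that $\omega=5/4$. If
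$m\ge10$, the right side of \eqref{eq:goal} is at least $11/4>2\omega$. If
$m\le9$, note from \eqref{eq:XY} that both vertices of $X$ and at least one
vertex of $Y_{x_0}$ have potential at most one. Hence $h_4\le1$, and
$W\le\omega+h_{m-5}\le\omega+1$.

Finally, suppose that $m\ge4d$. Apply Lemma~\ref{lem:bulk} to the $m-4d+1$ gaps
$p+2d,\dots,p'-2d$. With \eqref{eq:ends}, it gives
\[
W\le2\omega+1+\frac{m-4d}{\gamma}=\omega+\frac{m-2d}{\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:resistance}
The network $H$ satisfies $R_H(a,b)\le(N+1)/\gamma+7$.
\end{lemma}

\begin{proof}
The resistance is the sum of $g_0,\dots,g_N$. If there are gaps with $k_p=1$,
let $p_*$ and $p^*$ be the first and last of them. By Lemma~\ref{lem:segment},
the gaps $p_*\le q<p^*$ contribute at most $(p^*-p_*)/\gamma$. Each of the gaps
$0,1,N-1,N,p^*$ contributes at most one. The remaining gaps form at most two
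intervals, and Lemma~\ref{lem:bulk} bounds the contribution of each such
interval $I$ by $1+|I|/\gamma$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proposition}\label{prop:upper}
Fix $d\ge3$. The graphs of order $n$ constructed in Section~\ref{sec:prelim}
satisfy the following bounds, each up to an additive error $O_d(n^{-3})$:
\[
\nu\le\frac{4(d-2)\pi^2}{n^2}\ \text{ in (a)},\qquad
d-\rho\le\frac{(d-2)\pi^2}{n^2}\ \text{ in (b)},\qquad
\nu\le\frac{\gamma\pi^2}{n^2}\ \text{ in (c) and (d)}.
\]
\end{proposition}

\begin{proof}
Define $\phi$ to be $0$ on the left cap or pendant vertex, if there is one, and
$m$ on the right cap. On the $j$-th copy of $P$, let $\phi-(j-1)$ be $0$ on the
left pair, $2/d$ on the right pair and $1/d$ elsewhere. On the $j$-th copy of
$Q$, let $\phi-(j-1)$ take the values $0$, $D/d^2$, $(D+1)/d^2$, $(2D+1)/d^2$ on
the four layers.

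Consider the edges of the $j$-th copy together with those joining it to the
next copy or the right cap. Their ends have $\phi$-values in $[j-1,j]$. Their
contributions to $\E(\phi)$, for $P$ and $Q$ respectively, are
\[
\frac{4(d-2)}{d^2}+2\Bigl(1-\frac2d\Bigr)^2=\frac{4(d-2)}{2d},\qquad
\frac{2D^3+D^2+D^4}{d^4}=\frac{\gamma}{2d}.
\]
Write this quantity as $c/(2d)$. All other edges contribute zero.

For a fixed smooth function $\psi$ on $[0,1]$, put $y=\psi(\phi/m)$. The mean
value theorem and comparison with Riemann sums give
\[
\E(y)\le\frac{c}{2dm}\int_0^1\psi'^2+O(m^{-2}),\qquad
\sum_vy(v)^e=2dm\int_0^1\psi^e+O(1)\quad(e=1,2),
\]
with constants depending on $d$ and $\psi$. In (a), (c) and (d), take
$\psi(t)=\cos\pi t$ and subtract the mean from $y$. Since $2dm=n+O_d(1)$, the
Rayleigh quotient is at most $c\pi^2/n^2+O_d(n^{-3})$. In (b), take
$\psi(t)=\sin(\pi t/2)$. Then $y$ vanishes at every vertex of degree less than
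$d$, so \eqref{eq:deficit} gives $d-\rho\le c\pi^2/(4n^2)+O_d(n^{-3})$.
\end{proof}

All the lower bounds come from the following statement about sequences.

\begin{lemma}\label{lem:path}
Let $x_1\le\dots\le x_s$ have sum zero and not all vanish. Let $\mu,c>0$, and
let $K\ge0$ be an integer. Put $g_p=x_{p+1}-x_p$ and $\Phi_p=\mu\sum_{i>p}x_i$.
Suppose that $r_1,\dots,r_{s-1}\ge0$ satisfy
\begin{equation}\label{eq:weights}
\sum_pg_p\Phi_p\le\sum_pr_p\Phi_p^2,\qquad
c\sum_{p\in I}r_p\le|I|+K\quad\text{for every interval }I.
\end{equation}
Then
\[
\mu\ge4c\sin^2\frac{\pi}{2(s+K)}\qquad\text{and}\qquad
\mu\ge\frac{4}{s\sum_pr_p}.
\]
\end{lemma}

\begin{proof}
We have $\Phi_0=\Phi_s=0$ and $\Phi_{p-1}-\Phi_p=\mu x_p$. Thus $\Phi$ is
concave, and positive for $0<p<s$. Put $B=\max_p\Phi_p^2$ and
$U=\sum_{p=1}^s(\Phi_{p-1}-\Phi_p)^2>0$. Summation by parts gives
\[
\frac U\mu=\sum_pg_p\Phi_p\le\sum_pr_p\Phi_p^2 .
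\]
Each set $\{p:\Phi_p^2>t\}$ is an interval, so
\[
c\sum_pr_p\Phi_p^2=\int_0^Bc\sum_{p:\,\Phi_p^2>t}r_p\,dt
\le\sum_p\Phi_p^2+KB .
\]
Repeat a largest term of $\Phi_0,\dots,\Phi_s$ another $K$ times in its place.
The new sequence has sum of squares $\sum_p\Phi_p^2+KB$, and its sum of squared
differences is still $U$. Lemma~\ref{lem:wirtinger} with $M=s+K$ now gives the
first bound. For the second, $2\sqrt B=\sum_p|\Phi_{p-1}-\Phi_p|\le\sqrt{sU}$,
whence $U/\mu\le B\sum_pr_p\le(sU/4)\sum_pr_p$.
\end{proof}

\begin{proposition}\label{prop:bipartite}
Let $G$ be a connected bipartite graph of order $n$ and maximum degree $d\ge3$.
If $G$ is regular, then
\begin{equation}\label{eq:regular}
\nu(G)\ge4(d-2)\sin^2\frac{\pi}{n+4d-4}
\qquad\text{and}\qquad\nu(G)\ge\frac{16(d-2)}{n^2}.
\end{equation}
If $G$ is nonregular, then
\begin{equation}\label{eq:nonregular}
d-\rho(G)\ge4(d-2)\sin^2\frac{\pi}{2(n+2d+1)}.
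\end{equation}
\end{proposition}

\begin{proof}
We first construct weights in the setting of Lemma~\ref{lem:bipartite}, with
$g_q=x_{q+1}-x_q$. Fix $1\le p_0<s$. Repeated use of that lemma partitions
$\{p_0,\dots,s-1\}$ into intervals $J$ with $|J|\le d$ and
$(d-2)\sum_{q\in J}g_q\le|J|\max_J\Phi$. In each $J$, give weight
$r_q=|J|/(d-2)$ to one index at which $\Phi$ is largest, and weight zero to the
others. Then
\begin{equation}\label{eq:greedy}
\sum_{q\ge p_0}g_q\Phi_q\le\sum_{q\ge p_0}r_q\Phi_q^2,\qquad
(d-2)\sum_{q\in I}r_q\le|I|+2(d-1)
\end{equation}
for every interval $I$. If $I$ starts at $p_0$, the last bound improves to
$|I|+d-1$. The total weight is $(s-p_0)/(d-2)$.

Suppose that $G$ is regular, so $s=n/2$. Let $f$ be a Laplacian eigenvector for
$\mu=\nu(G)$. Then $\sum_ix_i=0$ and $\Phi_p=\mu\sum_{i>p}x_i$. If all $x_i$
vanished, monotonicity would make $f$ constant on each part. This would give
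$\mu=2d$, which is impossible because $2d$ is the largest eigenvalue, it is
simple, and $n>2$. Taking $p_0=1$, $c=d-2$ and $K=2d-2$ in
Lemma~\ref{lem:path} proves \eqref{eq:regular}.

Suppose that $G$ is nonregular, and put $\rho=\rho(G)$ and $\mu=d-\rho>0$. The
right side of \eqref{eq:nonregular} is less than one, so we may assume that
$\rho\ge d-2$. Take two copies of $G$ and join each vertex of degree less than
$d$ to its copy. Repeating this operation produces a connected $d$-regular
bipartite graph $\widehat G$ that contains $G$ as a proper induced subgraph.
Extend a positive Perron vector $f$ of $G$ by zero to $\widehat G$. The
Laplacian of $\widehat G$ satisfies $Lf=\mu f$ on $V(G)$.

Use the notation of Lemma~\ref{lem:bipartite} for $\widehat G$. Let a smaller
part of $G$ have $t\le n/2$ vertices and lie among the $w_i$. Put
$p_0=s-t\ge1$. For $i>p_0$, both $u_i$ and $w_i$ belong to $G$, so
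\[
\Phi_p=\mu\sum_{i>p}x_i\quad(p\ge p_0),\qquad f(w_i)=0\quad(i\le p_0).
\]
The eigenvalue equations of $G$ give
\[
\rho\sum_{i\ge p_0}f(u_i)\le d\sum_{i>p_0}f(w_i),\qquad
\rho\sum_{i>p_0}f(w_i)\le d\sum_{i>p_0}f(u_i).
\]
For the second inequality, note that its left side is a sum of at most $dt$
values $f(u_i)$, in which each index occurs at most $d$ times. Adding the two
inequalities yields $\rho x_{p_0}\le\Phi_{p_0}$, and hence
\begin{equation}\label{eq:boundary}
(d-2)x_{p_0}\le\Phi_{p_0}.
\end{equation}

We apply Lemma~\ref{lem:path} to the sequence of $2t$ terms
\[
-x_s,\ \dots,\ -x_{p_0+1},\ x_{p_0+1},\ \dots,\ x_s .
\]
Its central gap has increment $2(g_{p_0}+x_{p_0})$ and flux $\Phi_{p_0}$. Give
it weight $2r_{p_0}+2/(d-2)$. Each index $p_0<q<s$ corresponds to two gaps, both
with increment $g_q$ and flux $\Phi_q$. Give each of them weight $r_q$. The
first condition in \eqref{eq:weights} follows from \eqref{eq:greedy} and
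\eqref{eq:boundary}.

For the second condition, take $c=d-2$. If an interval $I$ contains the central
gap, with $j$ and $j'$ further gaps on its two sides, then $c$ times its weight
is at most $(j+d+1)+(j'+d+1)=|I|+2d+1$. Other intervals are covered by
\eqref{eq:greedy}. Thus Lemma~\ref{lem:path} applies with $K=2d+1$, and
\eqref{eq:nonregular} follows from $2t\le n$.
\end{proof}

\begin{proposition}\label{prop:trianglefree}
Every connected triangle-free graph $G$ of order $n$ and minimum degree at least
$d\ge3$ satisfies
\[
\nu(G)\ge\frac{8(d-1)^2}{d}\sin^2\frac{\pi}{2(n+14d)}.
\]
\end{proposition}

\begin{proof}
Let $f$ be a Laplacian eigenvector for $\mu=\nu(G)$. List the vertices
$v_1,\dots,v_n$ so that $x_i=f(v_i)$ is nondecreasing. By \eqref{eq:cut},
\[
\Phi_p=\mu\sum_{i>p}x_i=\sum_qC_{pq}g_q>0\qquad(1\le p<n).
\]
Put $r_p=g_p/\Phi_p$. The first condition in \eqref{eq:weights} then holds with
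equality.

Let $I=\{i,\dots,j-1\}$ be a nonempty interval of gaps. Let $y$ be a vertex
function with increment $r_p$ at each $p\in I$ and increment zero at all other
gaps. Since $C$ is symmetric and nonnegative,
\[
\E(y)=\sum_{p,q\in I}\frac{C_{pq}g_pg_q}{\Phi_p\Phi_q}
\le\sum_{p,q\in I}\frac{C_{pq}g_pg_q}{2}
   \Bigl(\frac1{\Phi_p^2}+\frac1{\Phi_q^2}\Bigr)
\le\sum_{p\in I}\frac{g_p}{\Phi_p}=\sum_{p\in I}r_p .
\]
Contract $v_1,\dots,v_i$ to a terminal $a$ and $v_j,\dots,v_n$ to a terminal
$b$, deleting loops. The resulting network $H$ satisfies the assumptions of
Lemma~\ref{lem:resistance} with $N=|I|-1$. The function $y$ passes to $H$ with
the same energy, and $y(b)-y(a)=\sum_{p\in I}r_p$. Hence \eqref{eq:dirichlet}
gives
\[
\sum_{p\in I}r_p\le R_H(a,b)\le\frac{|I|}\gamma+7 .
\]
As $7\gamma\le14d$, we may apply Lemma~\ref{lem:path} with $c=\gamma$ and
$K=14d$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:bipartite} give
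Theorems~\ref{thm:nonregular} and~\ref{thm:regular}.
Propositions~\ref{prop:upper} and~\ref{prop:trianglefree} give
Theorem~\ref{thm:trianglefree}. It remains to let the degree vary.

\begin{proof}[Proof of Corollary~\ref{cor:relaxation}]
The cubic graphs in families (a) and (d) attain the stated values. The cycle has
relaxation time $n^2/(2\pi^2)+O(1)$, so we may assume that $G$ is $d$-regular
with $d\ge3$.

Let $G$ be bipartite. For $d\le11$, the first bound in \eqref{eq:regular} gives
$\tau(G)\le3n^2/(4\pi^2)+O(n)$. For $d\ge12$, the second gives
$\tau(G)\le3n^2/40<3n^2/(4\pi^2)$.

Let $G$ be triangle-free, so $n\ge2d$. Since $d/\gamma\le9/8$,
Proposition~\ref{prop:trianglefree} handles every bounded range of degrees. It
is therefore enough to show that $\tau(G)\le n^2/\pi^2$ when $d$ is sufficiently
large. For this we use reciprocal cut sizes, as in~\cite{Zhu}. The weights in
the preceding proof satisfy $r_p\le1/k_p$. Put
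\[
\theta=\sum_{j=1}^{2d-1}\frac4{j(2d-j)}=O\Bigl(\frac{\log d}{d}\Bigr).
\]
Among at most $2d$ consecutive gaps, choose one with the least $k_p$. By
\eqref{eq:mantel}, any other of these gaps, at distance $j$ from it, is crossed
by at least $j(2d-j)/4$ edges. Their total weight is therefore at most
$1+2\theta$. So Lemma~\ref{lem:path} applies with $c=2d/(1+2\theta)$ and
$K=2d$. If $n\ge5d$, it gives
\[
\tau(G)\le(1+o(1))\frac{(n+2d)^2}{2\pi^2}
\le\Bigl(\frac{49}{50}+o(1)\Bigr)\frac{n^2}{\pi^2}\qquad(d\to\infty).
\]

Now let $n<5d$. Inequality \eqref{eq:mantel} also holds with $k_0=k_n=0$, so the
first $2d-1$ gaps and the last $2d-1$ gaps have total weight at most $\theta$.
There are no other gaps if $n<4d$, and at most $d$ others if $4d\le n<5d$. The
second bound of Lemma~\ref{lem:path} reads $\tau(G)\le(dn/4)\sum_pr_p$. This is
at most $\theta n^2/8$ in the first case and $(1+3\theta)n^2/16$ in the second.
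All three estimates are below $n^2/\pi^2$ for large $d$.
\end{proof}

\end{document}
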